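\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{D}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\Real}[1]{\mathbf{R}^{#1}}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\rect}[1]{(\mathscr{H}^{#1},#1)}
\newcommand{\Pol}{\mathscr{P}}

\title{A short proof of the characterization of higher order rectifiable
sets by approximate differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
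\maketitle

\begin{abstract}
Santilli proved that a measurable subset of Euclidean space with finite $m$
dimensional Hausdorff measure is rectifiable of class $(k,\alpha)$ precisely
when it is approximately differentiable of order $(k,\alpha)$ at almost all of
its points. We derive this theorem directly from Whitney's extension theorem.
The proof needs no first order rectifiability theorem, no Lusin type theorem
for functions and no measurability of the approximating polynomials. It also
shows that, for an arbitrary set, the points of approximate differentiability
of a given dimension form a countably rectifiable set of class $(k,\alpha)$,
with no exceptional null set when $\alpha>0$.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 28A75 (Primary); 49Q15, 58C25
(Secondary).}

\section{Introduction}

\textit{Throughout, $n$ and $k$ are positive integers and $0\leq\alpha\leq1$.
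The remaining conventions are collected after the statement of the results.}

\paragraph{Motivation.}
A measurable set of finite $\Haus{m}$ measure is rectifiable exactly when it
has an approximate tangent $m$ plane almost everywhere, see
\cite[15.19]{Mat95}. Anzellotti and Serapioni \cite{AS94} began the study of
rectifiability of class $(k,\alpha)$, in which the covering submanifolds are
required to be of that class. Santilli \cite{San19} found the corresponding
pointwise condition, approximate differentiability of order $(k,\alpha)$. It
has two parts. At each small scale $r$, the set has a definite amount of
measure near every point of a tangent disc. Moreover, apart from a subset of
measure $o(r^m)$, it lies within distance $O(r^{k+\alpha})$ of a fixed
polynomial graph, or within distance $o(r^k)$ if $\alpha=0$. The precise
definition is recalled in \ref{def:apdiff}.

\paragraph{Results of the present paper.}
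Our purpose is to give a short proof of the following theorem. Its two
implications are \ref{thm:necessity} and \ref{thm:sufficiency}.

\begin{Theorem}[Santilli {\cite[1.2]{San19}}]\label{thm:main}
Let $1\leq m\leq n$ be an integer and let $A$ be an $\Haus{m}$ measurable
subset of $\Real{n}$ with $\Haus{m}(A)<\infty$. The following are equivalent.
\begin{enumerate}
\item $A$ is approximately differentiable of order $(k,\alpha)$ at $\Haus{m}$
almost every point of $A$.
\item $A$ is $\rect{m}$ rectifiable of class $(k,\alpha)$.
\end{enumerate}
\end{Theorem}

The difficulty lies in passing from (1) to (2). Both proofs known to us for
general $(k,\alpha)$ first obtain rectifiability of class $1$ and then improve
it. The proof in \cite[5.4]{San19} begins with a measurability argument based
on Suslin sets and with Federer's criterion \cite[3.3.17]{Fed69}. It then
transfers the hypothesis to functions parametrizing pieces of $A$, and applies
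Isakov's Lusin type theorems \cite{Isa87} to them. Idu and Maiale
\cite[Theorems 1.2 and 1.3]{IM26} work in Carnot groups, which include
$\Real{n}$. After proving a first order theorem, they describe the
approximating surfaces on each graph patch by polynomial equations. They
compare these by a norming inequality on subsets of positive density and
apply Whitney's theorem in the ambient space. For $k=1$ and $\alpha>0$ there
is also the geometric proof of Del Nin and Idu \cite{DI22}.

The proof given here has a single stage. At each point $a$ of approximate
differentiability we replace the approximating graph by a polynomial equation
$F_a=0$, normalized so that $F_a-F_b$ depends on $m$ coordinates only
(\ref{lem:equation}). A polynomial of this kind is comparable to its norm on a
subset of $A\cap\mathbf{B}(a,r)$ of measure at least $\eta r^m$
(\ref{lem:norming}). For $r=|a-b|$, that subset contains a point where both
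$F_a$ and $F_b$ are small. This gives Whitney's compatibility condition, and
the zero set of the extension is the required submanifold
(\ref{lem:manifold}).

The closest earlier work is \cite{IM26}, where polynomial equations, a norming
inequality and extension in the ambient space are already combined. Comparing
the polynomials at two points on a ball of radius equal to their distance is
classical for functions, see \cite{CZ61}, \cite{Cam64} and \cite{LT94}. Zero
sets of Whitney extensions occur in the proof of De Giorgi's structure
theorem, see \cite[5.7.3]{EG92}. Our contribution consists of two observations
which make the rest of the earlier arguments unnecessary for \ref{thm:main}.
First, the norming inequality follows at \emph{every} point of approximate
differentiability from the definition itself. This removes the first order
theorem, the graph patches and the use of density points. Second, the
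uniformity needed when $\alpha=0$ can be obtained by taking closures of nested
sets of pairs $(a,F_a)$. This removes all measurable selections and the
theorems of Egorov and Lusin.

The covering argument uses neither the measurability of $A$ nor the finiteness
of its measure. We therefore also obtain the following extension of the
rectifiability assertion of \cite[5.6]{San19}, see \ref{thm:covering} and
\ref{thm:arbitrary}.

\begin{Theorem}\label{thm:intro-arbitrary}
Let $1\leq m\leq n$ be an integer, let $A\subseteq\Real{n}$ be arbitrary, and
let $X$ consist of the points where $A$ is approximately differentiable of
order $(k,\alpha)$ with dimension $m$.

Then $X$ is countably $\rect{m}$ rectifiable of class $(k,\alpha)$. If
$\alpha>0$, countably many $m$ dimensional submanifolds of class $(k,\alpha)$
cover all of $X$.
\end{Theorem}

The paper \cite{San19} also proves that the approximate differentials are
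Borel maps, and its criterion \cite[5.4]{San19} assumes no lower bound on the
measure. These two results are not part of \ref{thm:main}, and we neither use
nor reprove them. The higher order step of the second is recovered in
\ref{rem:upgrade}.

\paragraph{Notation and basic definitions.}
We follow \cite{Fed69}. Thus a measure is an outer measure, defined on all
subsets, and $(\mu\restrict A)(B)=\mu(A\cap B)$. Set difference is written
$A\sim B$ and closure $\Clos A$. The closed and open balls are
$\mathbf{B}(a,r)$ and $\mathbf{U}(a,r)$, and $\bm{\delta}_A(z)$ is the distance
from $z$ to $A$.

\smallskip\noindent\textit{Planes and cylinders.}
The set of $m$ dimensional subspaces of $\Real{n}$ is $\mathbf{G}(n,m)$. For
$T\in\mathbf{G}(n,m)$, the orthogonal projections onto $T$ and $T^\perp$ are
$T_\natural$ and $T^\perp_\natural$. We put
\[
\mathbf{C}(T,z,s)=\{x : |T_\natural(x-z)|<s,\ |T^\perp_\natural(x-z)|<s\},
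\]
and $\gr P=\{\chi+P(\chi):\chi\in T\}$ for $P:T\to T^\perp$.

\smallskip\noindent\textit{Polynomials.}
For a polynomial map $q$ on $\Real{n}$ of degree at most $k$, $a\in\Real{n}$
and $r>0$, we use the norm
\[
\|q\|_{a,r}=\max\{r^i\|\Der^i q(a)\| : i=0,\ldots,k\}.
\]
For $S\in\mathbf{G}(n,m)$, let $\Pol(S)$ be the finite dimensional vector
space of polynomial maps $q:\Real{n}\to S^\perp$ of degree at most $k$ with
$q=q\circ S_\natural$.

\smallskip\noindent\textit{Higher order rectifiability.}
Class $(k,0)$ means $k$ times continuously differentiable. Class $(k,\alpha)$
with $\alpha>0$ requires in addition that the $k$th derivative be locally
H\"older continuous with exponent $\alpha$. Given a measure $\nu$, a set $Y$ is
\emph{countably $(\nu,m)$ rectifiable of class $(k,\alpha)$} if countably many
$m$ dimensional submanifolds of that class cover $\nu$ almost all of $Y$. The
word ``countably'' is dropped when also $\nu(Y)<\infty$.

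\smallskip\noindent\textit{Classical facts.}
We use Taylor's formula, the inverse and implicit function theorems in class
$(k,\alpha)$, Whitney's extension theorem as stated in \ref{thm:whitney}, and
the following two facts.
\begin{itemize}
\item[(R)] If $\nu$ is a Borel regular measure, for instance $\Haus{m}$, and
$B_1\subseteq B_2\subseteq\cdots$ are arbitrary sets, then
$\nu(\bigcup_i B_i)=\lim_i\nu(B_i)$; see \cite[2.1.5(1)]{Fed69}.
\item[(D)] If $B$ is $\Haus{m}$ measurable and $\Haus{m}(B)<\infty$, then
$\Haus{m}(B\cap\mathbf{B}(a,r))=o(r^m)$ as $r\to0$ for $\Haus{m}$ a.e.\
$a\notin B$; see \cite[2.10.19(4)]{Fed69}.
\end{itemize}
Fact (D) is not needed for the passage from (1) to (2) in \ref{thm:main}.

\paragraph{Organization of the paper.}
Section \ref{sec:point} contains the definition and two lemmas concerning a
single point. Section \ref{sec:covering} constructs the submanifolds, and
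section \ref{sec:characterization} completes the proof of \ref{thm:main}.
Section \ref{sec:further} records consequences that this proof does not need.

\section{Approximate differentiability and polynomial equations}
\label{sec:point}

In this section and the next, $1\leq m\leq n$ is an integer and $\mu$ is an
arbitrary measure over $\Real{n}$.

\begin{Definition}\label{def:small}
A nonnegative function $h$ on $\Real{n}$ is \emph{$(\mu,m)$ small at $a$} if
\[
\lim_{r\to0+}r^{-m}\,
\mu\big(\mathbf{B}(a,r)\cap\{z:h(z)>\lambda r^{k+\alpha}\}\big)=0
\]
holds for every $\lambda>0$ in case $\alpha=0$, and for some $\lambda>0$ in
case $\alpha>0$.
\end{Definition}

\begin{Definition}\label{def:apdiff}
Let $X(\mu,m)$ be the set of $a\in\Real{n}$ admitting a plane
$T\in\mathbf{G}(n,m)$ and a polynomial map $P:T\to T^\perp$ of degree at most
$k$, with $P(0)=0$ and $\Der P(0)=0$, which have the following properties.
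\begin{enumerate}
\item\label{def:mass} To each $\epsilon>0$ correspond $\eta>0$ and $\rho>0$
with
\[
\mu(\mathbf{C}(T,a+z,\epsilon r))\geq\eta r^m
\quad\text{for $0<r\leq\rho$ and $z\in T\cap\mathbf{B}(0,r)$.}
\]
\item\label{def:tube} For $N=a+\gr P$, the function $\bm{\delta}_N$ is
$(\mu,m)$ small at $a$.
\end{enumerate}
A set $A\subseteq\Real{n}$ is \emph{approximately differentiable of order
$(k,\alpha)$ at $a$} if $a\in X(\Haus{d}\restrict A,d)$ for some integer
$1\leq d\leq n$. We add ``with dimension $d$'' to specify $d$.
\end{Definition}

\begin{Remark}
For sets this is the definition in \cite[3.8]{San19}. When $\alpha>0$, that
definition also lists the condition with threshold $\epsilon r^k$ for every
$\epsilon>0$. This is automatic, since $\lambda r^{k+\alpha}\leq\epsilon r^k$
for small $r$.
\end{Remark}

\begin{Lemma}\label{lem:equation}
Suppose $a$, $T$ and $P$ are as in \ref{def:apdiff}, $S\in\mathbf{G}(n,m)$ and
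$S_\natural[T]=S$.

Then there exists $F\in S^\perp_\natural+\Pol(S)$ such that $F(a)=0$ and $|F|$
is $(\mu,m)$ small at $a$.
\end{Lemma}

\begin{proof}
The closed smooth submanifold $N=a+\gr P$ has tangent space $T$ at $a$, and
$S_\natural$ maps $T$ isomorphically onto $S$. By the inverse function theorem,
$N$ coincides near $a$ with the graph of a smooth map from an open subset of
$S$ into $S^\perp$. Let $Q$ be the Taylor polynomial of order $k$ of this map
at $S_\natural(a)$, and put $F=S^\perp_\natural-Q\circ S_\natural$. Then
$F(a)=0$ and $|F(w)|=O(|w-a|^{k+1})$ as $w\to a$ in $N$.

If $z\in\mathbf{B}(a,r)$, a point of $N$ nearest to $z$ lies in
$\mathbf{B}(a,2r)$. Since $F$ is Lipschitzian near $a$, there is
$0<\Gamma<\infty$ such that, for all small $r$,
\[
|F(z)|\leq\Gamma\big(\bm{\delta}_N(z)+r^{k+1}\big)
\quad\text{for $z\in\mathbf{B}(a,r)$.}
\]
For such $z$, the inequality $\bm{\delta}_N(z)\leq\lambda r^{k+\alpha}$ thus
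implies $|F(z)|\leq\Gamma(\lambda+r^{1-\alpha})r^{k+\alpha}$. For small $r$ the
factor $\Gamma(\lambda+r^{1-\alpha})$ is at most $2\Gamma\lambda$ if
$\alpha=0$, and at most $\Gamma(\lambda+1)$ if $\alpha>0$. Now apply
\ref{def:apdiff}\eqref{def:tube}.
\end{proof}

\begin{Lemma}\label{lem:norming}
Suppose $a$ and $T$ are as in \ref{def:apdiff}, $S\in\mathbf{G}(n,m)$ and
$S_\natural[T]=S$.

Then there exists $\eta>0$ such that
\[
\mu\big(\mathbf{B}(a,r)\cap\{z:|q(z)|\geq\eta\|q\|_{a,r}\}\big)\geq\eta r^m
\]
whenever $0<r\leq\eta$ and $0\neq q\in\Pol(S)$. Every smaller positive $\eta$
has the same property.
\end{Lemma}

\begin{proof}
The last sentence is clear. If no $\eta$ exists, then for each positive integer
$j$ there are $0<r_j\leq1/j$ and $q_j\in\Pol(S)$ with $\|q_j\|_{a,r_j}=1$ and
\[
\mu\big(\mathbf{B}(a,r_j)\cap\{z:|q_j(z)|\geq1/j\}\big)<r_j^m/j.
\]
The polynomials $p_j(v)=q_j(a+r_jv)$ belong to $\Pol(S)$ and satisfy
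$\|p_j\|_{0,1}=1$. Hence a subsequence converges, uniformly on
$\mathbf{B}(0,1)$, to some nonzero $p\in\Pol(S)$.

Since $p=p\circ S_\natural$ and $S_\natural[T]=S$, the polynomial $p|T$ is not
zero. Choose $v\in T$ with $|v|<1$ and $p(v)\neq0$, and then $\epsilon>0$ such
that $\mathbf{C}(T,v,\epsilon)$ lies in $\mathbf{B}(0,1)$ and $|p|\geq\epsilon$
on it. For large $j$ in the subsequence, $|p_j|\geq1/j$ on this cylinder, so
\[
\mu\big(\mathbf{C}(T,a+r_jv,\epsilon r_j)\big)<r_j^m/j.
\]
This contradicts \ref{def:apdiff}\eqref{def:mass}.
\end{proof}

\begin{Remark}
The preceding lemma is a variant of De Giorgi's lemma
\cite[Lemma 2.I]{Cam64}. Menne \cite[2.1]{Men19} proves another variant by the
same kind of compactness argument.
\end{Remark}

\section{Covering by submanifolds}\label{sec:covering}

\begin{Theorem}[Whitney]\label{thm:whitney}
Suppose $K\subseteq\Real{n}$ is compact, $W$ is a Euclidean space, and
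$G_a:\Real{n}\to W$, for $a\in K$, are polynomial maps of degree at most $k$
with $\|G_a\|_{0,1}$ bounded. Suppose that, uniformly for distinct $a,b\in K$
as $|a-b|\to0$,
\[
\|G_a-G_b\|_{a,|a-b|}=
\begin{cases}
o(|a-b|^k)&\text{if $\alpha=0$,}\\
O(|a-b|^{k+\alpha})&\text{if $\alpha>0$.}
\end{cases}
\]

Then there exists $G:\Real{n}\to W$ of class $(k,\alpha)$ with
$\Der^iG(a)=\Der^iG_a(a)$ for $a\in K$ and $i=0,\ldots,k$.
\end{Theorem}

This goes back to \cite{Whi34}. See \cite[3.1.14]{Fed69} for $\alpha=0$ and
\cite[VI.2.3, Theorem 4]{Ste70} for $\alpha>0$.\footnote{The latter asks for
the estimate for all pairs in $K$. For pairs whose distance is bounded away
from $0$, it follows from the boundedness of $K$ and of the $G_a$.}

\begin{Lemma}\label{lem:manifold}
Suppose $S\in\mathbf{G}(n,m)$ and $D_1\supseteq D_2\supseteq\cdots$ are subsets
of $\Real{n}$. For $a\in D_1$ let $F_a\in S^\perp_\natural+\Pol(S)$ satisfy
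$F_a(a)=0$, and let $|a|+\|F_a\|_{0,1}$ be bounded on $D_1$. Suppose
$\lambda_i$ and $\rho_i$ are positive numbers, with $\lambda_i\to0$ in case
$\alpha=0$, such that
\[
\|F_a-F_b\|_{a,|a-b|}\leq\lambda_i|a-b|^{k+\alpha}
\quad\text{for $a,b\in D_i$ with $0<|a-b|<\rho_i$.}
\]

Then $K=\bigcap_{i=1}^\infty\Clos D_i$ is contained in an $m$ dimensional
submanifold of class $(k,\alpha)$.
\end{Lemma}

\begin{proof}
For $a\in K$ choose $a_i\in D_i$ with $a_i\to a$, and let $G_a$ be a cluster
point of the bounded sequence $F_{a_i}$. The sets $D_i$ are nested, so
\[
(a,G_a)\in\Clos\{(c,F_c):c\in D_i\}\quad\text{for every $i$.}
\]
In particular the $G_a$ form a bounded subset of $S^\perp_\natural+\Pol(S)$,
and $G_a(a)=0$. Both sides of the assumed inequality are continuous in
$(a,F_a,b,F_b)$, and the condition $0<|a-b|<\rho_i$ is open. Hence, for every
$i$,
\[
\|G_a-G_b\|_{a,|a-b|}\leq\lambda_i|a-b|^{k+\alpha}
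\quad\text{for $a,b\in K$ with $0<|a-b|<\rho_i$.}
\]
As $K$ is compact, \ref{thm:whitney} provides $G:\Real{n}\to S^\perp$ of class
$(k,\alpha)$ with $G(a)=0$ and $\Der G(a)=\Der G_a(a)$ for $a\in K$. The linear
map $\Der G_a(a)$ is the identity on $S^\perp$. Therefore $K$ lies in
\[
\{z:G(z)=0,\ \im\Der G(z)=S^\perp\},
\]
which is an $m$ dimensional submanifold of class $(k,\alpha)$ by the implicit
function theorem.
\end{proof}

\begin{Theorem}\label{thm:covering}
The set $X=X(\mu,m)$ has the following two properties.
\begin{enumerate}
\item\label{thm:covering:all} If $\alpha>0$, then $X$ is covered by countably
many $m$ dimensional submanifolds of class $(k,\alpha)$.
\item\label{thm:covering:ae} If $\nu$ is a Borel regular measure over
$\Real{n}$, $Y\subseteq X$ and $\nu(Y)<\infty$, then $Y$ is $(\nu,m)$
rectifiable of class $(k,\alpha)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
A matrix of rank $m$ has a nonzero minor of order $m$. So every
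$T\in\mathbf{G}(n,m)$ satisfies $S_\natural[T]=S$ for one of the finitely many
coordinate $m$ planes $S$. For each $a\in X$ fix $T$ and $P$ as in
\ref{def:apdiff}, such a coordinate plane $S_a$, a polynomial $F_a$ as in
\ref{lem:equation} and a number $\eta_a$ as in \ref{lem:norming}. Then $X$ is
the union of the countably many sets
\[
E=X\cap\{a:S_a=S,\ \eta_a\geq\eta,\ |a|+\|F_a\|_{0,1}\leq1/\eta\},
\]
where $S$ is a coordinate plane and $1/\eta$ is a positive integer. It suffices
to treat one such $E$.

For $\lambda>0$ and $0<\rho\leq\eta$, let $E(\lambda,\rho)$ be the set of
$a\in E$ such that
\[
\mu\big(\mathbf{B}(a,2r)\cap\{z:|F_a(z)|>\lambda r^{k+\alpha}\}\big)
<\eta r^m/2\quad\text{for $0<r<\rho$.}
\]
These sets grow as $\lambda$ increases or $\rho$ decreases. We claim that
\begin{equation}\label{eq:pair}\tag{$\ast$}
\|F_a-F_b\|_{a,r}\leq2\eta^{-1}\lambda\,r^{k+\alpha}
\quad\text{if $a,b\in E(\lambda,\rho)$ and $0<r=|a-b|<\rho$.}
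\end{equation}
Indeed, $q=F_a-F_b$ belongs to $\Pol(S)$, and we may assume $q\neq0$. The set
$\mathbf{B}(a,r)\cap\{z:|q(z)|\geq\eta\|q\|_{a,r}\}$ has measure at least
$\eta r^m$ by \ref{lem:norming}, and it lies in both $\mathbf{B}(a,2r)$ and
$\mathbf{B}(b,2r)$. Two sets of measure less than $\eta r^m/2$ cannot cover it.
So it contains a point $z$ at which $|F_a|$ and $|F_b|$ are both at most
$\lambda r^{k+\alpha}$. Then
$\eta\|q\|_{a,r}\leq|q(z)|\leq2\lambda r^{k+\alpha}$, as claimed.

\textit{The case $\alpha>0$.} Since $|F_a|$ is $(\mu,m)$ small at $a$, we have
$E=\bigcup_{l=1}^\infty E(l,\eta/l)$. By \eqref{eq:pair}, for each $l$ we may
apply \ref{lem:manifold} to the constant sequence $D_i=E(l,\eta/l)$. This
proves \eqref{thm:covering:all}, and hence \eqref{thm:covering:ae} in this
case.

\textit{The case $\alpha=0$.} Now smallness gives
$E=\bigcup_{l=1}^\infty E(\lambda,\eta/l)$ for every $\lambda>0$, and the union
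is increasing. Let $D_0=Y\cap E$ and $\epsilon>0$. By (R) we can successively
choose $0<\rho_i\leq\eta$ so that the sets
\[
D_i=D_{i-1}\cap E(1/i,\rho_i)\quad\text{satisfy}\quad
\nu(D_i)>\nu(D_0)-\epsilon\quad\text{for $i\geq1$.}
\]
By \eqref{eq:pair} and \ref{lem:manifold}, with $\lambda_i=2/(i\eta)$, the set
$K=\bigcap_{i=1}^\infty\Clos D_i$ lies in an $m$ dimensional submanifold of
class $(k,0)$. Closed sets are $\nu$ measurable, so
\[
\nu(D_0\sim\Clos D_i)=\nu(D_0)-\nu(D_0\cap\Clos D_i)
\leq\nu(D_0)-\nu(D_i)<\epsilon.
\]
The sets $D_0\sim\Clos D_i$ increase to $D_0\sim K$, whence
$\nu(D_0\sim K)\leq\epsilon$ by (R). Taking $\epsilon=1,1/2,1/3,\ldots$ gives
countably many submanifolds that cover $\nu$ almost all of $Y\cap E$.
\end{proof}

\begin{Remark}
The choice of the $D_i$ imitates the proof of Egorov's theorem. Since we do not
know these sets to be measurable, we have no lower bound for the measure of
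their intersection. This is why \ref{lem:manifold} is stated for the
intersection of their closures. Only the set $K$ has to be covered, so it does
not matter whether the limit polynomials $G_a$ agree with the $F_a$.
\end{Remark}

\section{Characterization of rectifiable sets}\label{sec:characterization}

\begin{Theorem}\label{thm:necessity}
Suppose $1\leq m\leq n$ is an integer and $A$ is an $\Haus{m}$ measurable
subset of $\Real{n}$ which is $\rect{m}$ rectifiable of class $(k,\alpha)$.

Then $\Haus{m}$ almost every point of $A$ belongs to
$X(\Haus{m}\restrict A,m)$.
\end{Theorem}

\begin{proof}
This is the standard argument, also used in \cite[3.23]{San19}. A submanifold
of dimension $m$ is a Borel set and a countable union of relatively open
subsets of finite $\Haus{m}$ measure. So it suffices to consider almost all
$a\in A\cap M$, where $M$ is an $m$ dimensional submanifold of class
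$(k,\alpha)$ with $\Haus{m}(M)<\infty$. By (D), applied to
$B=(A\sim M)\cup(M\sim A)$, we may assume
$\Haus{m}(B\cap\mathbf{B}(a,r))=o(r^m)$. The two conditions of \ref{def:apdiff}
concern subsets of $\mathbf{B}(a,(1+2\epsilon)r)$ and of $\mathbf{B}(a,r)$, and
an error $o(r^m)$ in the measure affects neither. We may therefore verify them
for $\mu=\Haus{m}\restrict M$.

Assume $a=0$ and let $T=\Tan(M,0)$. Near $0$, the set $M$ is the graph of a map
$f$ of class $(k,\alpha)$ from a neighbourhood of $0$ in $T$ into $T^\perp$,
with $f(0)=0$ and $\Der f(0)=0$. Let $P$ be its Taylor polynomial of order $k$
at $0$.

Given $\epsilon>0$, for all small $r$ we have $|f|<\epsilon r$ on
$T\cap\mathbf{B}(0,(1+\epsilon)r)$. Then, for $z\in T\cap\mathbf{B}(0,r)$, the
projection $T_\natural$ maps $M\cap\mathbf{C}(T,z,\epsilon r)$ onto the disc
$T\cap\mathbf{U}(z,\epsilon r)$. Projections do not increase $\Haus{m}$, so
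\ref{def:apdiff}\eqref{def:mass} holds.

For small $r$ and $z\in M\cap\mathbf{B}(0,r)$ we have
$\bm{\delta}_{\gr P}(z)\leq|(f-P)(T_\natural(z))|$. By Taylor's formula this is,
uniformly in $z$, $o(r^k)$ if $\alpha=0$ and $O(r^{k+\alpha})$ if $\alpha>0$.
Hence \ref{def:apdiff}\eqref{def:tube} holds.
\end{proof}

\begin{Theorem}\label{thm:sufficiency}
Suppose $1\leq m\leq n$ is an integer, $A\subseteq\Real{n}$,
$\Haus{m}(A)<\infty$, and $Y$ is the set of points of $A$ at which $A$ is
approximately differentiable of order $(k,\alpha)$.

Then $Y$ is $\rect{m}$ rectifiable of class $(k,\alpha)$.
\end{Theorem}

\begin{proof}
The set $Y$ is the union of the sets $Y_d=A\cap X(\Haus{d}\restrict A,d)$ for
$d=1,\ldots,n$. If $d>m$, then $\Haus{d}(A)=0$, and $Y_d$ is empty by
\ref{def:apdiff}\eqref{def:mass}. If $d\leq m$, we apply
\ref{thm:covering}\eqref{thm:covering:ae} in dimension $d$, with
$\mu=\Haus{d}\restrict A$ and $\nu=\Haus{m}$. It shows that countably many $d$
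dimensional submanifolds of class $(k,\alpha)$ cover $\Haus{m}$ almost all of
$Y_d$. For $d<m$ this gives $\Haus{m}(Y_d)=0$, and for $d=m$ it gives the
required covering.
\end{proof}

This completes the proof of \ref{thm:main}.

\section{Arbitrary sets and pointwise differentiability}\label{sec:further}

\begin{Theorem}\label{thm:arbitrary}
Suppose $1\leq m\leq n$ is an integer and $\mu$ is a measure over $\Real{n}$.

Then $X(\mu,m)$ is countably $\rect{m}$ rectifiable of class $(k,\alpha)$.
\end{Theorem}

\begin{proof}
By \ref{thm:covering}\eqref{thm:covering:all} we may assume $\alpha=0$. In the
notation of the proof of \ref{thm:covering}, the set $X(\mu,m)$ is a countable
union of sets $Y$, each contained in some $E(\eta/4,\rho)$ and of diameter less
than $\rho$. By \ref{thm:covering}\eqref{thm:covering:ae} it is enough to show
$\Haus{m}(Y)<\infty$.

Let $a,b\in Y$. As $F_a(a)=0$ and $\rho\leq1$, inequality \eqref{eq:pair}
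yields $|F_b(a)|\leq|a-b|/2$. The polynomials
$q_b=F_b-S^\perp_\natural\in\Pol(S)$, for $b\in E$, have a common Lipschitz
constant $\Gamma$ on $\mathbf{B}(0,1/\eta)$. Using $F_b(b)=0$ and
$q_b=q_b\circ S_\natural$, we get
\[
|S^\perp_\natural(a-b)|\leq|F_b(a)|+|q_b(a)-q_b(b)|
\leq|a-b|/2+\Gamma|S_\natural(a-b)|.
\]
Hence $|a-b|\leq2(1+\Gamma)|S_\natural(a-b)|$. Thus $Y$ is a Lipschitzian image
of a bounded subset of $S$, and $\Haus{m}(Y)<\infty$.
\end{proof}

\begin{Remark}
With $\mu=\Haus{m}\restrict A$, the preceding theorem and
\ref{thm:covering}\eqref{thm:covering:all} prove \ref{thm:intro-arbitrary}. If
$A$ is $\Haus{m}$ measurable with $\Haus{m}(A)<\infty$, then moreover
$\Haus{m}(X(\mu,m)\sim A)=0$. This follows from (D) and from
\ref{def:apdiff}\eqref{def:mass} with $z=0$ and $\epsilon=1/2$. So all of
\cite[5.6]{San19} is recovered.
\end{Remark}

\begin{Remark}
Let $\mu$ be the counting measure on a set $A$. Suppose $A$ is pointwise
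differentiable of order $(k,\alpha)$ at $a$ in the sense of Menne
\cite{Men19}, with tangent plane $T$ of dimension $m\geq1$. Take for $P$ the
Taylor polynomial of order $k$ of the approximating submanifold, written as a
graph over $T$ with origin at $a$. For small $r$, each cylinder in
\ref{def:apdiff}\eqref{def:mass} meets $A$, while the exceptional set in
\ref{def:apdiff}\eqref{def:tube} does not. Thus $a\in X(\mu,m)$, and
\ref{thm:arbitrary} also contains the rectifiability statement
\cite[Theorem B(2)]{Men19} for $m\geq1$.
\end{Remark}

\begin{Remark}\label{rem:upgrade}
Suppose $A$ is $\Haus{m}$ measurable and $\rect{m}$ rectifiable of class
$(1,0)$, and let $\mu=\Haus{m}\restrict A$. Assume only that almost every
$a\in A$ admits $T$ and $P$ satisfying \ref{def:apdiff}\eqref{def:tube}. By
\ref{thm:necessity} for the order $(1,0)$, at almost every $a\in A$ some
$T'\in\mathbf{G}(n,m)$ satisfies \ref{def:apdiff}\eqref{def:mass}.

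If $T'\neq T$, choose $v\in T'\sim T$ with $|v|<1$. For a small $\epsilon>0$
and all small $r$, the cylinder $\mathbf{C}(T',a+rv,\epsilon r)$ lies in
$\mathbf{B}(a,r)\cap\{z:\bm{\delta}_N(z)>\epsilon r\}$. This set has measure
$o(r^m)$ by \ref{def:apdiff}\eqref{def:tube}, a contradiction. So $T'=T$, and
$A$ is $\rect{m}$ rectifiable of class $(k,\alpha)$ by \ref{thm:sufficiency}.
This is the passage from class $1$ to class $(k,\alpha)$ in \cite[5.4]{San19}
and in the Euclidean case of \cite[Theorem 1.3]{IM26}.
\end{Remark}

\end{document}
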